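\documentstyle[12pt]{article}

\def\beq#1{\begin{equation}\label{#1}}
\def\eeq{\end{equation}}
\newcommand{\bear}[1]{\begin{eqnarray}\label{#1}}
\newcommand{\ear}{\end{eqnarray}}
\newcommand{\R}{\mbox{\bf R}}
\newcommand{\C}{\mbox{\bf C}}
\newcommand{\Z}{\mbox{\bf Z}}
\newcommand{\Q}{\mbox{\bf Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\e}{{\bf e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\catcode`\@=11 \@addtoreset{equation}{section}\catcode`\@=12
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\begin{center}
\large\bf
POLYNOMIALS AND SECOND HORIZONS OF TODA P-BRANE BLACK HOLES
CHARACTERIZE LIE ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-extremal black holes with intersecting $p$-branes are studied for an
arbitrary quasi-Cartan matrix $A$. The conjecture of Ivashchuk and Melnikov,
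that the moduli functions $H_s$ are polynomials when $A$ is the Cartan matrix
of a semisimple Lie algebra, is proved for all such algebras, together with its
converse. For positive-definite $A$ their uniqueness hypothesis is proved, and
the solution is shown to exist for all charges. The main result is a
strengthening of the converse: for positive-definite $A$, the growth exponents
of $H_s$ inside the black hole are independent of the charges if and only if
$A$ is a Cartan matrix. Equivalently, the total masses of radial solutions of
a Toda-type system in the plane are quantized to a single value only in the Lie
algebra case. Hence a second horizon occurs for a set of charges of positive
measure only for Cartan matrices. The proof combines a billiard limit, a count
of zeros and Galois conjugation of the couplings. As an example, Davydov's
discreteness hypothesis for dilatonic dyons is proved.
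\end{abstract}

\hspace{1cm}PACS numbers: 04.50.+h, 04.70.Bw, 02.20.Sv, 02.30.Hq.

\section{Introduction}

Gravity coupled to scalar fields and fields of forms admits black holes built
from intersecting $p$-branes with almost arbitrary intersection rules.
Ivashchuk and Melnikov \cite{IM} reduced their construction to the equations
\beq{1.1}
\frac{d}{dz}\left(\frac{1-2\mu z}{H_s}\frac{dH_s}{dz}\right)
=\bar B_s\prod_{s'=1}^m H_{s'}^{-A_{ss'}},\qquad s=1,\dots,m,
\eeq
for positive functions $H_s$ on $0<z<(2\mu)^{-1}$, with the conditions
\beq{1.2}
H_s(+0)=1,\qquad H_s((2\mu)^{-1}-0)=H_{s0}\in(0,+\infty).
\eeq
Here $\mu>0$, the constants $\bar B_s\neq0$ are proportional to the squared
charges, and the quasi-Cartan matrix $A$ is fixed by the intersections and
dilatonic couplings. They conjectured that $H_s$ is a polynomial of degree
\beq{1.3}
n_s=2\sum_{s'}(A^{-1})_{ss'}
\eeq
whenever $A$ is a Cartan matrix, and proved this for the series $A_m$ and
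$C_{m+1}$. (Throughout, ``Cartan matrix'' refers to a finite-dimensional
semisimple Lie algebra.) They also stated a uniqueness hypothesis for
(\ref{1.1}), (\ref{1.2}).

Later the problem was reduced \cite{I14} to the analogous conjecture on
fluxbrane polynomials \cite{I02}, which was checked by computation for ranks
up to five and for $E_6$; see the review \cite{BI}. Explicit black holes for
$A_m$ and for rank two may be found in \cite{LY,ZGC,LWWZ}. On the
mathematical side, Toda equations with a Cartan matrix were solved through
fundamental representations in \cite{LS,Ko}. The finite-mass solutions in the
plane and their masses were determined for all simple Lie algebras in
\cite{KLNW}, and the polynomial property is implicit in these works.

Much less is known for other matrices. The natural question there is whether
the black hole has a second (inner) horizon, as the Reissner--Nordstr\"om and
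Kaluza--Klein dyons do. For two charges it was posed in \cite{ABI}. Numerical
work \cite{PTW} suggested a ``triangular'' sequence of admissible dilatonic
couplings, which also appears for extremal dyons \cite{GKO}. Davydov \cite{Da}
derived this sequence from a linearized Legendre equation, but found
numerically that it does not survive at the non-linear level. He conjectured
that, apart from two known couplings, a second horizon exists only for a
discrete set of horizon values of the dilaton. Related two-component systems
in the plane were studied in \cite{PT}, where ranges of masses of radial
solutions were found, and in \cite{BGG}, where solutions bifurcate from the
Liouville one. The classifications of integrable exponential systems in
\cite{AvM,KT} assume either a property of the general solution or additional
first integrals. They do not apply to a condition imposed only on black holes,
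which form a family of half the full dimension.

In this paper the question is settled for any number of branes and all
positive-definite $A$. In Sect.~2 we recall the solutions and prove existence
and uniqueness (Theorem~1). In Sect.~3 we prove the polynomial conjecture and
its converse (Theorem~2); the direct part is an application of the method of
\cite{LS,Ko}. Sect.~4 contains the main result, Theorem~3: the behaviour of
$H_s$ at the inner boundary is the same for all charges only if $A$ is a Cartan
matrix. No integrability or analytic continuation to complex $z$ is assumed in
it. In Sect.~5 we apply it to dilatonic black holes and prove Davydov's
hypothesis.

\section{The model and black hole solutions}

\subsection{The solutions}

The action is
\beq{2.1}
S=\int d^Dx\sqrt{|g|}\Bigl\{R[g]-g^{MN}\p_M\varphi\cdot\p_N\varphi
-\sum_a\frac{\theta_a}{n_a!}e^{2\lambda_a\cdot\varphi}(F^a)^2\Bigr\},
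\eeq
where $\varphi\in\R^l$, the dot is a non-degenerate scalar product, $F^a$ is an
$n_a$-form and $\theta_a=\pm1$. Space-time is the product of a radial interval,
a sphere $S^{d_1}$ with $d_1\geq2$, the time axis $M_2$ and Ricci-flat spaces
$(M_i,g^i)$, $i=3,\dots,N$. We write $d_i=\dim M_i$ and
$d(I)=\sum_{i\in I}d_i$.

A brane $s$ is described by a form $F^{a_s}$, a charge $Q_s\neq0$ and a set
$I_s\subset\{2,\dots,N\}$ containing $2$. We put $\lambda_s=\lambda_{a_s}$ for
an electric brane and $\lambda_s=-\lambda_{a_s}$ for a magnetic one. Let
\beq{2.2}
B_{ss'}=d(I_s\cap I_{s'})-\frac{d(I_s)d(I_{s'})}{D-2}+\lambda_s\cdot\lambda_{s'},
\quad h_s=B_{ss}^{-1},\quad A_{ss'}=2B_{ss'}h_{s'}.
\eeq
It is assumed that $B_{ss}\neq0$ and $\det B\neq0$. Any matrix $A$ obtained in
this way from a real symmetric $B$ is called {\em quasi-Cartan}. We call it
{\em positive} if $B$ is positive-definite. In that case $h_s>0$, and
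$W=(h_sA_{ss'})$ is symmetric and positive-definite.

Under the restrictions on intersections listed in \cite{IM}, every solution of
(\ref{1.1}), (\ref{1.2}) gives a black hole with
\bear{2.3}
g&=&\prod_sH_s^{2h_sd(I_s)/(D-2)}\Bigl\{\frac{dR^2}{F}+R^2d\Omega^2_{d_1}
-F\prod_sH_s^{-2h_s}dt^2\nonumber\\
&&\qquad+\sum_{i\geq3}\prod_{s:\,i\in I_s}H_s^{-2h_s}\,g^i\Bigr\},
\qquad\varphi=\sum_sh_s\lambda_s\ln H_s.
\ear
Here $z=R^{-\bar d}$, $\bar d=d_1-1$, $F=1-2\mu z$ and
$\bar B_s=\eps_sB_{ss}Q_s^2/\bar d^2$ with $\eps_s=\pm1$. By the {\em standard
case} we mean that the scalar product and the metrics $g^i$ are
positive-definite and all $\theta_a=1$. Then $\eps_s=-1$ and $A$ is positive
(see the proof of Proposition~1 in \cite{IM}), so $\bar B_s<0$.

Below $\one=(1,\dots,1)$, the $\e_s$ are the coordinate vectors of $\R^m$, and
inequalities between vectors are understood componentwise. Thus (\ref{1.3})
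reads $An=2\cdot\one$.

\subsection{Horizon data}

Following \cite{I14}, we normalize the functions at the horizon. Put
$y=2\mu z-1$ and $G_s=H_s/H_{s0}$. Then (\ref{1.1}) becomes
\beq{2.4}
\Bigl(\frac{yG_s'}{G_s}\Bigr)'=\beta_s\prod_{s'}G_{s'}^{-A_{ss'}},
\qquad G_s(0)=1,
\eeq
where $\beta_s=c_s\prod_{s'}H_{s'0}^{-A_{ss'}}$ and $c_s=-\bar B_s/4\mu^2$.

{\bf Lemma 1.} {\em For every $\beta$, problem (\ref{2.4}) has a unique
continuous solution $G(y;\beta)$ on a short interval on either side of $y=0$.
It is holomorphic in $(y,\beta)$ near $\{0\}\times\C^m$, and its Taylor
coefficient at $y^k$ is a homogeneous polynomial in $\beta$ of degree $k$.}

{\bf Proof.} Let $u=\ln G$. Since $(yu')'$ is bounded, $yu'$ has a limit at
$y=0$, and the limit vanishes because $u$ is bounded. So (\ref{2.4}) is
equivalent to
$$
u_s(y)=\beta_sy\int_0^1\ln(1/r)\,e^{-(Au(ry))_s}\,dr .
$$
For small $y\beta$ the right-hand side is a contraction, both on continuous
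and on holomorphic functions. Uniqueness gives $G(ry;\beta)=G(y;r\beta)$,
whence the homogeneity. The lemma is proved.

For instance \cite{IM},
\beq{2.5}
G_s(y;n)=(1+y)^{n_s}.
\eeq
Let $\Omega$ be the open set of those real $\beta$ for which $G$ continues to a
positive solution on $[-1,0]$. The solutions of (\ref{1.1}), (\ref{1.2}) are
exactly
\beq{2.6}
H_s(z)=\frac{G_s(2\mu z-1;\beta)}{G_s(-1;\beta)},\qquad
\bar B_s=-4\mu^2\beta_s\prod_{s'}G_{s'}(-1;\beta)^{-A_{ss'}},
\eeq
with $\beta\in\Omega$ and all $\beta_s\neq0$. For fixed $\mu$ the map
$\beta\mapsto\bar B$ is analytic, so it takes sets of measure zero to sets of
measure zero. In the standard case $\beta>0$.

\subsection{Existence and uniqueness}

The uniqueness part of the next statement is the Hypothesis of \cite{IM}. The
proof is the usual convexity argument.

{\bf Theorem 1.} {\em Let $A$ be positive, $\mu>0$ and $\bar B<0$. Then
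problem (\ref{1.1}), (\ref{1.2}) has exactly one solution.}

{\bf Proof.} Put $x=F$ and $u=\ln H$. The equations read
$(xu_s')'=-c_se^{-(Au)_s}$ on $(0,1)$, with $c>0$ and $u(1)=0$. Consider the
Hilbert space of locally absolutely continuous $u$ on $(0,1]$ with $u(1)=0$
and $\|u\|^2=\int_0^1x\,u'^TWu'\,dx<\infty$. The Cauchy--Schwarz inequality
bounds the components of $u(x)$ by ${\rm const}\,\|u\|\sqrt{\ln(1/x)}$. Hence
$e^{-(Au)_s}=O(x^{-1/2})$, uniformly on bounded sets. The functional
$$
\frac12\|u\|^2+\int_0^1\sum_sh_sc_se^{-(Au)_s}dx
$$
is therefore continuous and differentiable in every direction. It is strictly
convex and coercive, so it has exactly one critical point. Varying $Au$, we see
that the critical points are the solutions of
$$
xu_s'(x)=-c_s\int_0^xe^{-(Au)_s}dx' .
$$
For the critical point this gives $u'=O(x^{-1/2})$. So $u(+0)$ is finite and
(\ref{1.2}) holds. Conversely, by Lemma~1 any solution of (\ref{1.1}),
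(\ref{1.2}) has bounded $u'$, and so is a critical point. The theorem is
proved.

\section{Polynomial structure of $H_s$}

\subsection{Polynomials for all semisimple Lie algebras}

Let $A_{ss'}=2(\alpha_s,\alpha_{s'})/(\alpha_{s'},\alpha_{s'})$ be the Cartan
matrix of an algebra ${\cal G}$ with simple roots $\alpha_s$ and Chevalley
generators $e_s,f_s$. The fundamental weights obey
$\alpha_s=\sum_jA_{sj}\omega_j$. Let $|s\rangle$ be a highest vector of the
fundamental module $V_s$. Let $\langle s|$ be the functional equal to $1$ on
$|s\rangle$ and to $0$ on the other weight spaces. The lowest weight of $V_s$
is $-\omega_{s^*}$, where $s\mapsto s^*$ is an automorphism of the Dynkin
diagram. We put
$$
\nu_{sj}=(A^{-1})_{sj}+(A^{-1})_{s^*j},\qquad
E_+=\sum_s\beta_se_s,\qquad E_-=\sum_sf_s .
$$

{\bf Theorem 2.} {\em Let $A$ be a quasi-Cartan matrix of any signature.

(a) If $A$ is a Cartan matrix, then
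\beq{3.1}
G_s(y;\beta)=\sum_{k=0}^{n_s}\langle s|E_+^kE_-^k|s\rangle\frac{y^k}{(k!)^2},
\eeq
and the coefficient of $y^{n_s}$ equals $\prod_j(\beta_j/n_j)^{\nu_{sj}}$. In
particular, for any signs of $\bar B_s\neq0$, every solution of (\ref{1.1}),
(\ref{1.2}) consists of polynomials of degrees exactly $n_s$.

(b) If $A$ is not a Cartan matrix, then for each $\mu$ the vectors $\bar B$
admitting a polynomial solution form a set of measure zero.}

{\bf Proof of (a).} For $g$ in the simply connected group of ${\cal G}$ we use
the known identity (cf. \cite{LS,FZ})
\beq{3.2}
\langle s|g|s\rangle\langle s|e_sgf_s|s\rangle
-\langle s|e_sg|s\rangle\langle s|gf_s|s\rangle
=\prod_{j\neq s}\langle j|g|j\rangle^{-A_{sj}} .
\eeq
Let us recall why it holds. The vectors
$$
|s\rangle\otimes f_s|s\rangle-f_s|s\rangle\otimes|s\rangle
\qquad\mbox{and}\qquad
\bigotimes_{j\neq s}|j\rangle^{\otimes(-A_{sj})}
$$
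are highest vectors of the same weight $2\omega_s-\alpha_s$, so they generate
isomorphic irreducible modules. Each side of (\ref{3.2}) is the
highest-to-highest matrix element of $g$ in one of these modules, normalized to
$1$ at $g=1$.

Take $g=e^{xE_+}e^{\bar xE_-}$ with independent variables $x,\bar x$, and let
$\Delta_s=\langle s|g|s\rangle$. For $j\neq s$ we have $\langle s|e_j=0$ and
$f_j|s\rangle=0$. So (\ref{3.2}) gives
$$
\p_x\p_{\bar x}\ln\Delta_s=\beta_s\prod_j\Delta_j^{-A_{sj}} .
$$
Only terms with equal powers of $E_+$ and $E_-$ contribute to $\Delta_s$. Hence
$\Delta_s$ is a function of $y=x\bar x$, and on such functions
$\p_x\p_{\bar x}=\p_yy\p_y$. By Lemma~1, $\Delta_s=G_s$.

The difference of the highest and lowest weights of $V_s$ is
$\sum_j\nu_{sj}\alpha_j$. Its height is $(n_s+n_{s^*})/2=n_s$. So
$E_-^k|s\rangle=0$ for $k>n_s$, and $E_-^{n_s}|s\rangle$ lies in the lowest
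weight space. Consequently the coefficient of $y^{n_s}$ is a constant multiple
of $\prod_j\beta_j^{\nu_{sj}}$. The constant is found from (\ref{2.5}). The
last assertion follows from (\ref{2.6}).

{\bf Remark 1.} {\em Problem (\ref{2.4}) is also the fluxbrane problem of
\cite{I02}, so (\ref{3.1}) proves the conjecture made there as well. The
formula for the leading coefficient agrees with those computed case by case in
\cite{BI}.}

\subsection{The converse statement}

{\bf Proof of (b).} By Lemma~1, the set of $\beta$ for which all $G_s$ are
polynomials of degree at most $K$ is algebraic. If it is a proper subset of
$\R^m$ for every $K$, the assertion follows from (\ref{2.6}). Otherwise all
$G_s$ are polynomials in $(y,\beta)$, and we show that $A$ is then a Cartan
matrix.

At $\beta=\e_j$ we have $G_j=1+y$ and $G_s=1$ for $s\neq j$. For $s\neq j$ the
polynomial $q=\p G_s/\p\beta_s$, taken at this point, obeys
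$$
(yq')'=(1+y)^{-A_{sj}} .
$$
Thus $-A_{sj}$ is a non-negative integer. By (\ref{2.2}), $A_{sj}=0$ is
equivalent to $A_{js}=0$. So $A$ is a generalized Cartan matrix.

Now take $\beta=\one$. By (\ref{2.4}) the $G_s$ increase for $y>0$, so their
degrees $k_s$ are positive. As $y\to+\infty$, the left-hand side of (\ref{2.4})
is $O(y^{-2})$, while the right-hand side behaves as a positive multiple of
$y^{-(Ak)_s}$. Hence $k>0$ and $Ak>0$. By Vinberg's criterion
\cite[Corollary 4.3]{Kac}, an indecomposable generalized Cartan matrix having
such a vector is of finite type. We apply this to each block of $A$. The
theorem is proved.

\section{The second horizon and Lie algebras}

\subsection{Solutions under the horizon}

In this section $A$ is positive and $\beta\geq0$. The region under the horizon
is $y>0$. We introduce
\beq{4.1}
\eta=\ln y,\quad u=\ln G,\quad p=\dot u,\quad v=\one-Ap,\quad
X_s=\beta_se^{\eta-(Au)_s},
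\eeq
where the dot is $d/d\eta$. Then
\beq{4.2}
\dot p=X,\qquad\dot v=-AX,\qquad\dot X_s=v_sX_s,
\eeq
and $p,X\to0$ as $\eta\to-\infty$.

We equip $\R^m$ with the Euclidean norm $|v|^2=\sum_sh_sv_s(A^{-1}v)_s$. For
this norm
\beq{4.3}
|v-A\delta|^2=|v|^2-2\sum_sh_s\delta_sv_s+|A\delta|^2 ,
\eeq
and (\ref{4.2}) has the energy integral
\beq{4.4}
|v|^2+2\sum_sh_sX_s=|\one|^2 .
\eeq
The following consequence of (\ref{4.3}) will be used several times:
\beq{4.5}
\mbox{if }\ |v-A\delta|\leq|v|\ \mbox{ and }\ \delta_sv_s\leq0\
\mbox{ for all $s$, then }\ \delta=0 .
\eeq

By (\ref{4.4}) the solution exists for all $y>0$, and $v,p,X$ are bounded
uniformly in $\beta$. The vector $p$ increases to a limit
\beq{4.6}
\sigma(\beta)=\int_{-\infty}^{\infty}X\,d\eta .
\eeq
Since $X$ is integrable and $\dot X$ is bounded, $X\to0$ as $\eta\to+\infty$.
Thus $v$ tends to
$$
v^\infty=\one-A\sigma,\qquad|v^\infty|=|\one| .
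$$
Also $\sigma(r\beta)=\sigma(\beta)$ for $r>0$.

For a black hole $H_s=z^{\sigma_s+o(1)}$ as $R\to0$. If $y$ is regarded as the
squared radius in a plane, (\ref{2.4}) describes the smooth radial solutions of
a Toda-type elliptic system, and the $\sigma_s$ are their normalized total
masses.

{\bf Lemma 2.} {\em Let $\beta>0$. Then $v^\infty<0$. In a complex
neighbourhood of $\beta$, the functions $X_s$ decay exponentially as
$\eta\to\pm\infty$ and $v$ tends to $v^\infty$ as $\eta\to+\infty$, both
uniformly. In particular, $\sigma$ is real-analytic for $\beta>0$.}

{\bf Proof.} Integrability of $X$ gives $v^\infty\leq0$. Suppose that the set
$I=\{s:v_s^\infty=0\}$ is not empty. Let $\kappa$ minimize $\kappa^TW\kappa$
among probability vectors supported on $I$. Then $(W\kappa)_j>0$ for $j\in I$,
and
$$
\frac{d}{d\eta}\sum_sh_s\kappa_s\ln X_s=\sum_sh_s\kappa_s(v_s-v_s^\infty)
=\int_\eta^\infty\sum_j(W\kappa)_jX_j\,d\eta' .
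$$
The terms with $j\in I$ are positive, and the others decay exponentially. So
$\sum_sh_s\kappa_s\ln X_s$ is bounded below as $\eta\to+\infty$. This
contradicts $X\to0$.

Now choose $\delta>0$ and a large $\eta_0$ such that $v(\eta_0)<-3\delta\one$
and $X(\eta_0)$ is very small. The values at $\eta_0$ are holomorphic near
$\beta$. For nearby complex parameters, as long as all
${\rm Re}\,v_s\leq-\delta$, we have
$|X_s|\leq|X_s(\eta_0)|e^{-\delta(\eta-\eta_0)}$. Then each $v_s$ changes by
less than $\delta$, so these inequalities persist for all $\eta\geq\eta_0$. The
decay at $-\infty$ follows from Lemma~1. The lemma is proved.

For $0<y<\infty$ the metric (\ref{2.3}) is regular and $g_{tt}\neq0$. We say
that a black hole has a {\em second horizon} if, as $R\to0$, $g_{tt}\to0$ while
$\varphi$ and the logarithms of the scale factors of $S^{d_1},M_3,\dots,M_N$
have finite limits.

{\bf Lemma 3.} {\em In the standard case a second horizon can exist only if
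$\sigma=n$.}

{\bf Proof.} Let $a_i$ be the scale factor of $M_i$. From (\ref{2.2}) and
(\ref{2.3}) we get
\beq{4.7}
X_s=c_sy\prod_{s'}H_{s'}^{-A_{ss'}}
=c_s|g_{tt}|\,e^{-2\lambda_s\cdot\varphi}\prod_{i\in I_s,\,i\geq3}a_i^{2d_i}.
\eeq
At a second horizon all $\ln(X_s/X_{s'})$ stay bounded, so all components of
$v^\infty$ are equal. As $v^\infty<0$ and $|v^\infty|=|\one|$, we obtain
$v^\infty=-\one$, that is, $\sigma=n$. The lemma is proved.

{\bf Theorem 3.} {\em Let $A$ be a positive quasi-Cartan matrix of any size.
The function $\sigma(\beta)$ is constant on $\{\beta>0\}$ if and only if $A$ is
a Cartan matrix.

Consequently, in the standard case, if $A$ is not a Cartan matrix, the horizon
data of black holes with a second horizon lie in a proper analytic subset of
$\{\beta>0\}$. For each $\mu$ the corresponding charges form a set of measure
zero.}

For a Cartan matrix $\sigma=n$ by Theorem~2. The second paragraph of the
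theorem follows from the first by Lemmas~2 and~3 and (\ref{2.6}). It remains to
prove the ``only if'' part, which occupies the rest of this section.

\subsection{The billiard limit}

Replacing exponential potentials by reflecting walls is a familiar
approximation in cosmology \cite{IMb,DHN} and inside black holes \cite{He}. We
need it as a precise statement about $\sigma$.

Consider the billiard in the cone $\{\xi\leq0\}\subset\R^m$. By (\ref{4.3}),
the orthogonal reflection in the wall $\xi_s=0$ is
$$
r_sv=v-v_sA\e_s .
$$
If the velocity is written as $v=\one-Ap$, a reflection increases $p_s$ by
$v_s>0$ and leaves the other components of $p$ unchanged.

Let $J$ be a non-empty proper subset of $\{1,\dots,m\}$, and fix $\beta_s>0$
for $s\in J$. Let $\sigma^J$ and $v^J$ be the values of $\sigma$ and $v^\infty$
when all the other $\beta_s$ vanish. Then $\sigma^J$ is the mass vector of the
principal submatrix $A_J$, extended by zeros. We have $|v^J|=|\one|$, and
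$v^J_s<0$ for $s\in J$ by Lemma~2.

Choose $\xi^0$ with $\xi^0_s=0$ for $s\in J$ and $\xi^0_s<0$ otherwise. Let
$\xi(\tau)$, $\tau\geq0$, be the billiard trajectory starting at $\xi^0$ with
velocity $v^J$. We call it {\em simple} if for $\tau>0$ it never hits two walls
at once. Finally, put
\beq{4.8}
\beta_s=e^{L\xi^0_s},\qquad s\notin J .
\eeq

{\bf Lemma 4.} {\em A simple trajectory has finitely many reflections. Let
$v^f$ be its final velocity. As $L\to+\infty$, the solutions with data
(\ref{4.8}) satisfy:

(i) $L^{-1}\ln X_s(L\tau)\to\xi_s(\tau)$, locally uniformly for $\tau\geq0$;

(ii) $v(L\tau)\to d\xi/d\tau$, locally uniformly for $\tau>0$ away from the
moments of reflection;

(iii) $v^\infty\to v^f$.}

{\bf Proof.} Finiteness is a special case of a theorem of Sinai \cite{Si}, and
here it is immediate. Suppose there are infinitely many reflections. The vector
$p$ of the billiard is increasing and bounded, so $p\to p^*$ and $v\to v^*$. If
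the wall $s$ is hit infinitely often, then $v_s$ changes sign infinitely often,
and $v_s^*=0$. Eventually only such walls are hit. Then (\ref{4.5}), applied to
$v^*$ and $\delta=p-p^*$, gives $p=p^*$, a contradiction. Note that $v^f\leq0$,
since the last ray stays in the cone.

The functions $L^{-1}\ln X_s(L\tau)$ are uniformly Lipschitz, and the functions
$p_s(L\tau)$ are monotone and uniformly bounded. By the theorems of
Arzel\`a--Ascoli and Helly, any sequence of values of $L$ has a subsequence
along which they converge, locally uniformly and pointwise respectively. Call
the limits $\tilde\xi$ and $\tilde p$, and put $\tilde v=\one-A\tilde p$. The
limits have the following properties.

\begin{itemize}
\item $\tilde\xi(0)=\xi^0$, $\tilde\xi\leq0$, and $d\tilde\xi/d\tau=\tilde v$
almost everywhere.
\item $\tilde p_s$ is constant on every interval where $\tilde\xi_s<0$, because
$X_s$ is exponentially small in $L$ there.
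\item $|\tilde v|\leq|\one|$, with equality almost everywhere. This follows
from (\ref{4.4}) and $\int X(L\tau)d\tau=O(1/L)$.
\end{itemize}

At each fixed $\eta$ the solution tends to the one with $\beta_s=0$ for
$s\notin J$. By monotonicity, $\tilde p(\tau)\geq\sigma^J$ for $\tau>0$. For
small $\tau$ also $\tilde p_s(\tau)=0$ when $s\notin J$. So (\ref{4.5}) with
$v=v^J$ and $\delta=\tilde p-\sigma^J$ gives $\tilde p=\sigma^J$ for small
$\tau>0$. Hence $\tilde\xi=\xi$ up to the first reflection.

Let this reflection occur at the wall $s$, with incoming velocity $v$, so that
$v_s>0$. Near this moment only $\tilde p_s$ can change. By (\ref{4.3}) and
$|\tilde v|=|v|$, its increment equals $0$ or $v_s$ almost everywhere. The
increment is monotone. It cannot vanish on an interval just after the hit,
since then $\tilde\xi_s$ would become positive. So it equals $v_s$, which is
the law of reflection. By induction $\tilde\xi=\xi$ for all $\tau$.

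The limit is independent of the subsequence, which proves (i). Monotonicity of
$p$ then gives (ii). Finally, write $v^f=\one-Ap^f$. Any limit point $\sigma^*$
of $\sigma$ obeys $\sigma^*\geq p^f$ and $|\one-A\sigma^*|=|v^f|$. Since
$v^f\leq0$, (\ref{4.5}) gives $\sigma^*=p^f$. The lemma is proved.

\subsection{Proof of Theorem 3 for two branes}

Let
\beq{4.9}
A=\left(\begin{array}{cc}2&-a\\-b&2\end{array}\right),\qquad
h_1a=h_2b,\qquad ab<4,
\eeq
and suppose that $\sigma$ is constant. We show in four steps that $A$ is a
Cartan matrix.

{\bf Step 1. The angle of the billiard.} The cone is a plane wedge with outer
normals $A\e_1$ and $A\e_2$. Its angle $\theta\in(0,\pi)$ is given by
$2\cos\theta={\rm sign}(a)\sqrt{ab}$.

Apply Lemma~4 to $J=\{1\}$, $\xi^0=(0,-1)$ and to $J=\{2\}$, $\xi^0=(-1,0)$.
For $J=\{s\}$ we have $\sigma^J=\e_s$ and $v^J=r_s\one$. So both trajectories
continue rays that come from infinity with velocity $\one$ and are reflected at
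$\xi^0$. After unfolding they become parallel straight lines passing on
opposite sides of the vertex. In particular they are simple.

Let $\phi\in(0,\theta)$ be the polar angle of $-\one$, measured from a wall.
Along the unfolded lines the polar angle runs from $\phi$ to $\phi\pm\pi$. So
the two final velocities have polar angles ${\rm dist}(\phi\pm\pi,2\theta\Z)$.
By Lemma~4(iii) they coincide. This requires $2\pi\in2\theta\Z$ or
$2\phi\in2\theta\Z$, and the latter is impossible. Thus
\beq{4.10}
\theta=\pi/k,\qquad ab=4\cos^2(\pi/k),
\eeq
with an integer $k\geq2$. Each trajectory has exactly $k$ reflections, counting
the one at $\tau=0$, and they alternate between the walls.

If $k=2$, then $a=b=0$ and we are done. From now on $k\geq3$, so $a,b>0$ and
$$
n=\frac{2}{4-ab}\,(2+a,\ 2+b)>0 .
$$
The solution (\ref{2.5}) shows that the constant values are $\sigma=n$ and
$v^\infty=-\one$.

{\bf Step 2. Counting zeros.} Define
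\beq{4.11}
\Lambda=(2+b)n_1=(2+a)n_2=\frac{4(4+a+b)}{4-ab}-2 .
\eeq
We claim that
\beq{4.12}
\Lambda=k(k-1).
\eeq

The function $\psi=\ln(X_1/n_1)-\ln(X_2/n_2)$ obeys $\dot\psi=v_1-v_2$. By
(\ref{4.2}),
$$
\ddot\psi=-\Lambda\Bigl(\frac{X_1}{n_1}-\frac{X_2}{n_2}\Bigr)=-U\psi,\qquad
U=\Lambda\int_0^1\Bigl(\frac{X_1}{n_1}\Bigr)^r
\Bigl(\frac{X_2}{n_2}\Bigr)^{1-r}dr .
$$
The potential $U$ depends continuously on $\beta>0$. By Lemma~2 it decays
exponentially at both ends, locally uniformly in $\beta$. Let $Y$ be the
solution of $\ddot Y=-UY$ given by the Volterra equation
$$
Y(\eta)=1-\int_{-\infty}^\eta(\eta-\eta')\,UY\,d\eta' .
$$
Then $Y=O(1+|\eta|)$ locally uniformly in $\beta$, and $\dot Y(+\infty)$ is
continuous in $\beta$. Moreover $\psi=Y\ln(\beta_1n_2/\beta_2n_1)$.

Since $\dot\psi(+\infty)=0$, we get $\dot Y(+\infty)=0$ whenever
$\beta_1n_2\neq\beta_2n_1$, and by continuity for all $\beta>0$. Hence
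$\dot Y=\int_\eta^\infty UY\,d\eta'$. It follows that $Y$ is continuous on
$[-\infty,+\infty]$ and depends continuously on $\beta$ in the uniform norm.
Also $Y(+\infty)\neq0$, for otherwise the Volterra equation at $+\infty$ would
give $Y\equiv0$. All zeros of $Y$ are simple. Therefore their number $\ell$ is
independent of $\beta$.

We first compute $\ell$ at $\beta=n$. Put
\beq{4.13}
\zeta=\frac{1-y}{1+y},\qquad{\cal L}=\frac{d}{d\zeta}(1-\zeta^2)\frac{d}{d\zeta}.
\eeq
Then $d^2/d\eta^2=\frac14(1-\zeta^2){\cal L}$, and $X_s=\frac14n_s(1-\zeta^2)$
by (\ref{2.5}). So $Y$ is a solution of ${\cal L}Y+\Lambda Y=0$ bounded at
$\zeta=\pm1$, with $\ell$ zeros. Hence $Y$ is the Legendre polynomial $P_\ell$,
and $\Lambda=\ell(\ell+1)$.

Next we compute $\ell$ for $\beta=(1,e^{-L})$ with $L$ large. Fix $T$ beyond
the last reflection. By Lemma~4, $\psi(L\tau)/L\to\xi_1-\xi_2$ uniformly on
$[0,T]$. The limit is positive at reflections in the first wall and negative at
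reflections in the second. It is linear in between. After the last reflection
it is constant, since $v^f=-\one$. So it has $k-1$ zeros, all interior to
segments of non-zero slope. By Lemma~4(ii), $\psi$ has exactly $k-1$ zeros on
$[0,LT]$.

There are no other zeros. For $\eta\leq0$ we have $\psi=L+O(1)$. For
$\eta\geq LT$ we have $p(LT)\leq p(\eta)\leq n$, and $p(LT)\to n$. So there
$v\leq-\frac12\one$, and both $X$ and $\dot\psi$ are $O(e^{-(\eta-LT)/2})$.
Thus $\psi=\psi(LT)+O(1)$, while $|\psi(LT)|$ grows linearly in $L$. We
conclude that $\ell=k-1$, which proves (\ref{4.12}).

{\bf Step 3. An algebraic criterion.} In this step we assume only that $a,b>0$,
$ab<4$ and $\Lambda=\ell(\ell+1)$ with an integer $\ell\geq2$. Take
$\beta=(n_1e^\epsilon,n_2)$ and write $X_s=\frac14n_s(1-\zeta^2)e^{w_s}$.
Equations (\ref{4.2}) become
\beq{4.14}
{\cal L}w+M(e^w-\one)=0,\qquad w|_{\zeta=1}=(\epsilon,0),\qquad
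M=A\,{\rm diag}(n_1,n_2),
\eeq
where the exponential is taken componentwise. Since $M\one=2\cdot\one$ and
${\rm tr}\,M=2+\Lambda$, the eigenvalues of $M$ are $1\cdot2$ and
$\ell(\ell+1)$.

Expand $w=\sum_{j\geq1}\epsilon^jw^{(j)}(\zeta)$. The coefficients are analytic
on $(-1,1]$ and obey
\beq{4.15}
({\cal L}+M)w^{(j)}=-M\,T_j(w^{(1)},\dots,w^{(j-1)}),\qquad
w^{(j)}(1)=(\delta_{j1},0).
\eeq
Here the $T_j$ are universal polynomials with rational coefficients, and
$T_1=0$.

We claim that {\em $\sigma$ is constant if and only if all $w^{(j)}$ are
polynomials in $\zeta$.} We have
$$
-\frac12(1-\zeta^2)\frac{dw}{d\zeta}=v-\zeta\one .
$$
By Lemma~2 the right-hand side tends to $v^\infty+\one$ as $\zeta\to-1$,
uniformly for small complex $\epsilon$. Recall that $\sigma$ is analytic and
depends only on $\beta_1/\beta_2$. So $\sigma$ is constant if and only if
\beq{4.16}
\lim_{\zeta\to-1}(1-\zeta^2)\frac{dw^{(j)}}{d\zeta}=0\quad\mbox{for all }j .
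\eeq
Polynomials clearly satisfy (\ref{4.16}).

Conversely, assume (\ref{4.16}), and suppose that $w^{(1)},\dots,w^{(j-1)}$ are
polynomials. Each component $f$ of $w^{(j)}$ in an eigenbasis of $M$ obeys
${\cal L}f+i(i+1)f=q$, where $i=1$ or $\ell$ and $q$ is a polynomial. By
(\ref{4.16}), both $(1-\zeta^2)f'$ and $(1-\zeta^2)f$ vanish at $\zeta=\pm1$.
Integration by parts gives $\int_{-1}^1qP_i\,d\zeta=0$. Expanding $q$ in
Legendre polynomials, we obtain a polynomial solution $f_0$ of the same
equation. The difference $f-f_0$ solves the Legendre equation and is analytic
at $\zeta=1$, so it is a multiple of $P_i$. Thus $f$ is a polynomial, and the
claim follows by induction.

We need one more observation. The identity
$$
{\cal L}(1-\zeta)^r=2r^2(1-\zeta)^{r-1}-r(r+1)(1-\zeta)^r
$$
shows that (\ref{4.15}) determines the Taylor coefficients of $w^{(j)}$ at
$\zeta=1$ recursively. {\em They are universal polynomials in the entries of
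$M$ with rational coefficients.} The entries of $M$ are in turn rational
functions of $a,b$ over $\Q$.

{\bf Step 4. Galois conjugation.} We return to a matrix with constant $\sigma$.
By (\ref{4.10})--(\ref{4.12}),
\beq{4.17}
ab=2+2\cos\frac{2\pi}{k},\qquad a+b=\frac14(k^2-k+2)(4-ab)-4 .
\eeq
In particular $a$ and $b$ are algebraic numbers.

Suppose that $k\neq3,4,6$. Then there is an integer $j$ coprime to $k$ with
$1<j<k/2$. The number $2+2\cos(2\pi j/k)$ is conjugate to $ab$ over $\Q$.
Choose a field embedding $\gamma:\Q(a,b)\to\C$ that sends $ab$ to this number,
and put $a'=\gamma(a)$, $b'=\gamma(b)$. Then
$$
0<a'b'<ab .
$$
The second relation in (\ref{4.17}) has rational coefficients, so it also holds
for $a',b'$. Hence $a'+b'$ is real and exceeds $a+b$. Therefore
$$
(a'+b')^2-4a'b'>(a+b)^2-4ab\geq0,
$$
and $a',b'$ are real and positive. They define another positive quasi-Cartan
matrix $A'$ of the form (\ref{4.9}), with the same $\Lambda=k(k-1)$.

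By the observation in Step~3, $\gamma$ maps the Taylor series of the functions
$w^{(j)}$ for $A$ to those for $A'$. The former terminate, hence so do the
latter. By the criterion of Step~3, $\sigma$ is constant for $A'$ too. Now
Steps~1 and~2 apply to $A'$. They give $a'b'=4\cos^2(\pi/k')$ with
$k'(k'-1)=\Lambda$. So $k'=k$ and $a'b'=ab$, a contradiction.

Thus $k=3$, $4$ or $6$. By (\ref{4.17}), $(ab,\,a+b)$ equals $(1,2)$, $(2,3)$
or $(3,4)$. These are the Cartan matrices of $A_2$, $B_2$ and $G_2$.

\subsection{Proof of Theorem 3 for any number of branes}

The case $m=1$ is trivial. Let $m\geq3$ and let $\sigma$, and hence $v^\infty$,
be constant. We show that $\sigma^J$ is constant for each two-element set $J$.

Suppose it is not. Let $Z=\{\xi:\xi_s=0\mbox{ for }s\in J\}$. The image of
$v^J$ in the plane $\R^m/Z$ is the vector $v^\infty$ of the matrix $A_J$. It is
a non-constant continuous function of $(\beta_s)_{s\in J}$, with values on an
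ellipse centred at the origin. So it takes uncountably many directions.

Let $\Gamma$ be the countable group generated by the reflections $r_s$.
Consider the countable family of subspaces of codimension two
$$
\Pi=g\{\xi_i=\xi_j=0\},\qquad g\in\Gamma,\quad i\neq j .
$$
After finitely many reflections the trajectory has the form
$g(\xi^0+\tau v^J)$ with $g\in\Gamma$. So it is simple if the ray
$\xi^0+\tau v^J$, $\tau>0$, meets no $\Pi$. We arrange this in two stages.

If $\Pi+Z\neq\R^m$, the image of $\Pi$ in $\R^m/Z$ is contained in a line. We
choose $(\beta_s)_{s\in J}$ so that the image of $v^J$ lies on none of these
countably many lines, and so that
\beq{4.18}
v^J\notin\Gamma v^\infty .
\eeq
Then the ray avoids all such $\Pi$, for any $\xi^0\in Z$.

If $\Pi+Z=\R^m$, the proper subspace $\Pi+\R v^J$ does not contain $Z$, and so
it meets $Z$ in a proper subspace. We choose $\xi^0$ in the open negative
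orthant of $Z$, outside the countable union of these subspaces. Then the ray
avoids the remaining $\Pi$ as well.

The resulting trajectory is simple. Its final velocity lies in $\Gamma v^J$,
and by Lemma~4(iii) it equals $v^\infty$. This contradicts (\ref{4.18}).

So every $\sigma^J$ is constant. By Sect.~4.3, every principal $2\times2$
submatrix of $A$ is a Cartan matrix. Hence $A$ is a generalized Cartan matrix
with positive-definite symmetrization $W$. Such a matrix is of finite type
\cite[Proposition 4.9]{Kac}. Theorem~3 is proved.

{\bf Remark 2.} {\em The billiard alone admits every dihedral angle $\pi/k$,
and the Legendre equation alone admits every integer $\ell$. Even together they
leave the infinite list (\ref{4.17}). The non-crystallographic members of this
list are removed only in Step~4.}

\section{Some examples}

\subsection{Black holes with $m$ vector fields and $m-1$ scalar fields}

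Consider the standard case with $m$ electric 2-forms, $l=m-1$ and no internal
spaces. This is the class of models of \cite{LY,LWWZ}, now with arbitrary
couplings. Here $\bar d=D-3$ and
$$
B_{ss'}=\frac{D-3}{D-2}+\lambda_s\cdot\lambda_{s'},\qquad\det B\neq0 .
$$
By Theorem~1, (\ref{2.3}) gives one black hole for each $\mu$ and each set of
non-zero charges.

{\bf Proposition 1.} {\em In these models, if $A$ is a Cartan matrix, all these
black holes have a regular non-degenerate second horizon. Otherwise, for each
$\mu$, almost none of them has a second horizon.}

{\bf Proof.} The second assertion is part of Theorem~3. For the first, take a
non-trivial relation $\sum_s\kappa_s\lambda_s=0$. The vector $B\kappa$ is a
non-zero multiple of $\one$. On the other hand, (\ref{1.3}) reads
$\sum_{s'}B_{ss'}h_{s'}n_{s'}=1$. So $(h_sn_s)$ is proportional to $\kappa$,
and
$$
\sum_sh_sn_s\lambda_s=0,\qquad\sum_sh_sn_s=\frac{D-2}{D-3}.
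$$
Put $\rho=1/z$ and $\tilde H_s=\rho^{n_s}H_s$. By Theorem~2, the $\tilde H_s$
are polynomials in $\rho$ with $\tilde H_s(0)>0$. Let
$r=\prod_s\tilde H_s^{h_s/(D-2)}$. Then (\ref{2.3}) becomes
$$
g=-\frac{\rho(\rho-2\mu)}{r^{2\bar d}}dt^2
+\frac{r^2d\rho^2}{\bar d^2\rho(\rho-2\mu)}+r^2d\Omega^2_{d_1},\qquad
\varphi=\sum_sh_s\lambda_s\ln\tilde H_s .
$$
The functions $r>0$ and $\varphi$ are analytic at $\rho=0$, which is therefore
a non-degenerate Killing horizon. The proposition is proved.

\subsection{Dilatonic dyons in four dimensions}

Take $D=4$ and one scalar field. Let the electric and magnetic charges be
carried by forms with couplings $\hat\lambda_1$ and $\hat\lambda_2$, where
$\hat\lambda_1\neq-\hat\lambda_2$. Then
$$
B_{ss}=\frac12+\hat\lambda_s^2,\qquad B_{12}=\frac12-\hat\lambda_1\hat\lambda_2 .
$$
As is known \cite{Da,ZGC,LWWZ}, $A$ is a Cartan matrix when
$\hat\lambda_1\hat\lambda_2=1/2$, or when $\hat\lambda_1\hat\lambda_2>0$ and, up
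to order,
$$
(\hat\lambda_1^2,\hat\lambda_2^2)=(3/2,\,3/2),\quad(2,\,9/2),\quad(25/6,\,27/2),
$$
and in no other case. The metric and scalar field have the same form as in
Sect.~5.1. So these are precisely the couplings which guarantee a second
horizon. This answers the question on the second horizon raised in \cite{ABI}.

Now let $\hat\lambda_1=\hat\lambda_2=\lambda\neq0$, which includes the dyon of a
single Maxwell field. Let $\varphi_{\rm hor}$ be the value of the dilaton on the
event horizon. By (\ref{4.7}),
$$
\ln\frac{\beta_1}{\beta_2}=\ln\frac{Q_1^2}{Q_2^2}-4\lambda\varphi_{\rm hor}.
$$
Up to a constant factor, this is the shifted horizon value of the dilaton used
in \cite{Da}.

{\bf Proposition 2.} {\em If $\lambda^2\neq0,\,1/2,\,3/2$, the values of
$\ln(\beta_1/\beta_2)$ for which the dyon has a second horizon form a discrete
subset of $\R$.}

{\bf Proof.} By Lemma~2 and Theorem~3, $\sigma-n$ is a non-constant analytic
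function of $\ln(\beta_1/\beta_2)$. Its zeros are isolated, and it remains to
apply Lemma~3. The proposition is proved.

This is Davydov's hypothesis. In the present case (\ref{4.11}) gives
$\Lambda=4\lambda^2$. So the triangular rule $2\lambda^2=\ell(\ell+1)/2$ of
\cite{PTW,GKO} is the condition (\ref{4.16}) for $j=1$ alone. For $\ell\geq3$
the condition must fail at some higher order.

\section{Conclusions}

We have shown that, for a positive quasi-Cartan matrix and $\bar B_s<0$,
problem (\ref{1.1}), (\ref{1.2}) always has a unique solution, and that for
fixed $\mu$ the following properties are equivalent:
\begin{itemize}
\item $A$ is the Cartan matrix of a semisimple Lie algebra;
\item the functions $H_s$ are polynomials for all charges;
\item they are polynomials for a set of charges of positive measure;
\item their growth exponents at $R\to0$ take one and the same value on a set of
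charges of positive measure.
\end{itemize}
The last property is necessary for a second horizon to occur on a set of
charges of positive measure. In the models of Sect.~5 it is also sufficient.
Thus the Lie algebra intersection rules, introduced in order to make the
equations solvable, are forced by the interior geometry of the black holes.

Two questions remain. Exceptional two-horizon solutions do exist for other
matrices: (\ref{2.5}) gives one in the models of Sect.~5.1 whenever $n>0$, and
more were found numerically in \cite{Da}. We have not classified them. Also,
Theorem~3 uses the positivity of $A$. For indefinite matrices, including the
hyperbolic Kac--Moody ones, we have proved only Theorem~2(b).

\end{document}
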